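\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\h}{\mathbf h}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Sharp thresholds for the sparsity of points on dilating analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample an analytic curve in $\R^d$ at $n$ equally spaced times, dilate by $\rho_n\to\infty$ and reduce modulo $\Z^d$. Bersudsky proved that for rationally non-degenerate curves of infinite order these points equidistribute if $\rho_n$ grows at most polynomially. We extend this to a super-polynomial range for every such curve. For closed curves, and in particular for the rotated roots of unity, the range is $\log\rho_n=o((\log n)^{3/2})$. For a scale of classes of curves, defined by lower bounds on derivatives, our range is exactly the right one. We then show that almost every analytic reparameterization of a non-degenerate curve, of any order, gives equidistribution for all sequences $\rho_n\to\infty$ with $\log\rho_n=o(n)$. No curve admits a larger range.
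\end{abstract}
\maketitle

\section{Introduction}

Large dilates of a curve in $\R^d$ tend to equidistribute in the torus $\T^d=\R^d/\Z^d$, and the same happens in nilmanifolds, see \cite{Ran,BF,KSS}. Bersudsky \cite{Ber} asked what remains of this when only $n$ points of the curve are kept, and the dilation factor $\rho_n$ is so large that these points are far apart. He proved equidistribution for polynomial growth of $\rho_n$, and showed that it can fail for every curve at a certain exponential rate.

This paper is about the range between these two rates. Roughly, the results are as follows. Each curve of infinite order tolerates super-polynomial dilations, up to a rate governed by the size of its derivatives (Theorem \ref{thm:every}). For curves whose derivatives are allowed to decay quickly this rate is sharp (Corollary \ref{cor:sharp}). For a typical parameterization of any non-degenerate curve, all sub-exponential dilations are allowed (Theorem \ref{thm:generic}), and this is the most that can ever be true (Theorem \ref{thm:dirichlet}).

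\subsection{Preliminaries to the main results}

An \emph{analytic family} is a map $\phi:[0,1]^m\times[0,1]\to\R^d$ which is real analytic in a neighborhood of its domain. Given $\x_n\in[0,1]^m$ and $\rho_n\to\infty$, we study the measures
\begin{equation}\label{eq:mu}
\mu_n=\frac1n\sum_{k=1}^n\delta_{\pi(\rho_n\phi(\x_n,k/n))},
\end{equation}
where $\pi:\R^d\to\T^d$ is the quotient map. They \emph{equidistribute} if they converge weak-$*$ to the Haar probability measure.

Following \cite{Ber}, the family is \emph{rationally non-degenerate} (RND) of order $\kappa\in\N\cup\{\infty\}$ if $\kappa$ is the supremum of those $j$ for which $\partial_t^j\langle\h,\phi(\x,\cdot)\rangle\not\equiv0$ for all $\x$ and all $\h\in\Z^d\smallsetminus\{\mathbf 0\}$. When we say RND without specifying the order, we mean that $\kappa\ge1$, that is, no $\langle\h,\phi(\x,\cdot)\rangle$ is constant. Our starting point is the following result.

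\begin{thm}[{\cite[Theorem 1.2]{Ber}}]\label{thm:ber}
Let $\phi$ be an analytic family, RND of order $\kappa\geq2$, and let $\rho_n\to\infty$. Suppose that $\rho_n=o(n^l)$ for some integer $l\le\kappa$. Then the measures \eqref{eq:mu} equidistribute for every choice of $\x_n$.
\end{thm}

To go further we need a quantitative form of the condition $\kappa=\infty$. Throughout, $\psi:[0,\infty)\to[1,\infty)$ is a non-decreasing function.

\begin{defn}
An analytic family $\phi$ is \emph{$\psi$-RND} if for each $\h\in\Z^d\smallsetminus\{\mathbf0\}$ there is $C>0$ such that
\begin{equation}\label{eq:psi}
\max_{t\in[0,1]}\bigl|\partial_t^j\langle\h,\phi(\x,t)\rangle\bigr|\ge e^{-Cj\psi(j)},\qquad\forall j\in\N,\ \forall\x\in[0,1]^m.
\end{equation}
\end{defn}

Every family of order $\infty$ is $\psi$-RND for some $\psi$. Indeed, by compactness the left side of \eqref{eq:psi} has a positive minimum $m_j(\h)$ over $\x$, and it suffices to take $\psi(j)\ge|\log m_j(\h)|$ for all $\|\h\|\le j$.

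\subsection{Equidistribution for super-polynomial sparsity}

We write $\rho_n=n^{\lambda_n}$, so that polynomial growth means that $\lambda_n$ is bounded.

\begin{thm}\label{thm:every}
Let $\phi$ be a $\psi$-RND analytic family. Suppose that $\rho_n=n^{\lambda_n}\to\infty$ and
\begin{equation}\label{eq:range}
\lambda_n^2+\psi(3\lambda_n)=o(\log n).
\end{equation}
Then the measures \eqref{eq:mu} equidistribute for every choice of $\x_n$. In particular, if $\psi(t)\ll1+t^2$, they equidistribute whenever $\rho_n\to\infty$ and
\[
\log\rho_n=o\bigl((\log n)^{3/2}\bigr).
\]
\end{thm}

Whatever $\psi$ is, \eqref{eq:range} holds for all bounded $\lambda_n$ and for some $\lambda_n\to\infty$. So the range of Theorem \ref{thm:ber} is enlarged for every family of order $\infty$.

\begin{example*}
Suppose that $\phi$ is RND and its curves are closed, meaning that they extend to $1$-periodic analytic maps. By Parseval's identity the $L^2$ norm of $\partial_t^j\langle\h,\phi(\x,\cdot)\rangle$ is non-decreasing in $j\geq1$, so \eqref{eq:psi} holds with $\psi\equiv1$. This covers ellipses. In particular the points
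\[
\rho_n\bigl(\cos2\pi(k/n+\omega_n),\ \sin2\pi(k/n+\omega_n)\bigr),\qquad1\le k\le n,
\]
equidistribute in $\T^2$ for arbitrary angles $\omega_n$, if $\rho_n\to\infty$ and $\log\rho_n=o((\log n)^{3/2})$.
\end{example*}

\begin{rem*}
The exponent $3/2$ is the familiar one from the method of Vinogradov and Korobov. Karatsuba \cite{Kar} obtained it for phases whose high derivatives obey pointwise two-sided bounds, and Rauzy \cite{Rau} and Baker \cite{Bak} treated the values at the integers of slowly growing entire functions. Theorem \ref{thm:every} uses the same classical method. The additional point is that the derivatives here may vanish, and only their maxima are controlled.
\end{rem*}

\subsection{Counter examples}

\subsubsection{The role of $\psi$}
The second term in \eqref{eq:range} cannot be dropped.

\begin{thm}\label{thm:failure}
Suppose that $\rho_n=n^{\lambda_n}\to\infty$ and that $\psi(\lambda_n/2)$ is not $o(\log n)$. Then for every $d$ there is a $\psi$-RND analytic curve in $\R^d$ for which the measures \eqref{eq:mu} do not equidistribute.
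\end{thm}

Together with Theorem \ref{thm:every}, this determines the admissible sequences exactly for the following classes.

\begin{cor}\label{cor:sharp}
Let $\rho_n=n^{\lambda_n}\to\infty$.
\begin{enumerate}
\item Assume that $\psi(t)\ge t^2$ and $\psi(2t)\ll\psi(t)$. The measures \eqref{eq:mu} equidistribute for all $\psi$-RND families if and only if $\psi(\lambda_n)=o(\log n)$. For $\psi(t)=1+t^\alpha$ with $\alpha\ge2$ this condition is $\log\rho_n=o((\log n)^{1+1/\alpha})$.
\item They equidistribute for all RND families of order $\infty$ if and only if $\lambda_n$ is bounded.
\end{enumerate}
\end{cor}

Thus the exponent $3/2$ is sharp for $\psi(t)=1+t^2$, and any improvement of Theorem \ref{thm:ber} for $\kappa=\infty$ has to depend on the curve.

\subsubsection{Arbitrary curves}
By \cite[Theorem 1.4]{Ber}, each family has a bad sequence with $\rho_n\ll3.5^{dn}$. The base can be taken arbitrarily close to $1$.

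\begin{thm}\label{thm:dirichlet}
Let $\phi:[0,1]^m\times[0,1]\to\R^d$ be any map, let $\x_n\in[0,1]^m$ and let $\eps>0$. There are $\rho_n$, with $n\le\rho_n\le e^{\eps n}$ for all large $n$, such that no subsequence of \eqref{eq:mu} equidistributes.
\end{thm}

\subsection{Equidistribution up to exponential growth}

In view of Theorem \ref{thm:dirichlet}, the best range one can hope for is $\log\rho_n=o(n)$. We show that every RND family attains it after a typical small analytic change of time.

Fix $0<r<1$ and $\sigma>0$ with $2\pi\sigma\sum_{j\ge1}jr^j\le1/2$. Equip $\Omega=[-1,1]^\N$ with the product $\mathbb P$ of the uniform probability measures, and for $\xi\in\Omega$ put
\[
\tau_\xi(t)=t+\sigma\sum_{j=1}^\infty\xi_jr^j\sin(2\pi jt),\qquad\phi_\xi(\x,t)=\phi(\x,\tau_\xi(t)).
\]
Since $1/2\le\tau_\xi'\le3/2$, the map $\tau_\xi$ is an analytic diffeomorphism of $[0,1]$ and of $\R/\Z$. It is as close to the identity as we wish when $\sigma$ is small. The families $\phi$ and $\phi_\xi$ trace the same curves.

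\begin{thm}\label{thm:generic}
Let $\phi$ be an RND analytic family of any order. For almost every $\xi\in\Omega$ the following holds. For all $\x_n\in[0,1]^m$ and all $\rho_n\to\infty$ with
\[
\log\rho_n=o(n),
\]
the measures \eqref{eq:mu} associated with $\phi_\xi$ equidistribute. More precisely, for each $\h\in\Z^d\smallsetminus\{\mathbf0\}$ there is $c>0$ such that for almost every $\xi$,
\begin{equation}\label{eq:generic}
\frac1n\sum_{k=1}^ne\bigl(\rho\langle\h,\phi_\xi(\x,k/n)\rangle\bigr)\ll_{\xi,\h}\Bigl(\frac{\log\rho}n\Bigr)^c+\rho^{-c}
\end{equation}
uniformly in $n\in\N$, $\rho\ge2$ and $\x\in[0,1]^m$.
\end{thm}

The order of the quantifiers is that of Theorem \ref{thm:ber}: one parameterization serves all dilations in the range. In the metric result \cite[Theorem 1.5]{Ber} on rotations of closed curves, the sequence $\rho_n$ is arbitrary but is fixed first, and the null set depends on it. Theorems \ref{thm:dirichlet} and \ref{thm:generic} give the exact threshold: for almost every $\xi$ and any $R_n\to\infty$, all divergent sequences $\rho_n\le R_n$ are admissible for $\phi_\xi$ if and only if $\log R_n=o(n)$.

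\begin{example*}
For irrational $\alpha$ the segment $(t,\alpha t)$ is RND of order $1$, and equidistribution already fails for $\rho_n=n$. For almost every $\xi$, the parameterization $(\tau_\xi(t),\alpha\tau_\xi(t))$ of the same segment admits all sub-exponential $\rho_n\to\infty$.
\end{example*}

\begin{example*}
The change of time cannot be omitted, even when $\psi\equiv1$. Take $d=1$, $\phi(t)=1/(1+t)$ and $\eps\in(0,1)$. Let $\rho_n$ be the least common multiple of the integers up to $2n$ with no prime factor above $n^\eps$, so that $\log\rho_n\le n^\eps\log2n$. By Dickman's theorem \cite[Chapter III.5]{Ten}, the number $\rho_n\phi(k/n)=\rho_nn/(n+k)$ is an integer for a positive proportion of the $k\le n$.
\end{example*}

\begin{rem*}
We do not determine the threshold for the circle in its standard parameterization. There the range between $\log\rho_n=o((\log n)^{3/2})$ and $\log\rho_n=\eps n$ remains open. For the special phase $\log(1+t)$, longer ranges are tied to the zeros of the Riemann zeta function; see \cite{DZZ} and the zero-free half-plane announced in \cite{OAI}. That connection rests on multiplicativity, and we make no use of it.
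\end{rem*}

\subsection{Proof ideas and organization of the paper}

In \cite{Ber} the sub-level sets of one fixed derivative are controlled by o-minimality. We need an unbounded number of derivatives, and use instead a Cartan-type estimate with explicit dependence on the size of the function. For Theorem \ref{thm:every} it shows that at most sample points many Taylor coefficients have the size required by Vinogradov's method.

For Theorem \ref{thm:generic} we need a single dilation $\rho$ to be bad with probability at most $\rho^{-A}$, for arbitrarily large $A$, so that we can sum over a net of dilations. Only $O(\log\rho)$ of the coefficients $\xi_j$ are visible at precision $1/\rho$. We cut $[0,1]$ into short intervals. If the sum is large, then it is large on many separated intervals, and an interpolation argument shows that the partial sums over these intervals have a joint second moment like that of independent sums. Passing to separated pieces is an old device, used for instance in Vinogradov's mean value theorem and by Bourgain and Guth \cite{BG}.

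\begin{itemize}
\item Section \ref{sec:prelim} contains the sub-level set estimate.
\item Sections \ref{sec:every} and \ref{sec:generic} prove Theorems \ref{thm:every} and \ref{thm:generic}.
\item Section \ref{sec:counter} proves Theorems \ref{thm:failure} and \ref{thm:dirichlet} and Corollary \ref{cor:sharp}.
\end{itemize}

\subsubsection*{Notational conventions}
We write $e(x)=e^{2\pi ix}$ and $[n]=\{1,\dots,n\}$. The distance from a real number $x$ to $\Z$ is $\|x\|_\T$. Implied constants may depend on $\phi$, $\h$, $r$ and $\sigma$, but never on $n$, $\rho$ or $\x$.

\section{Preliminaries}\label{sec:prelim}

By Weyl's criterion we may work with one $\h\in\Z^d\smallsetminus\{\mathbf0\}$ at a time. Put $F_\x(t)=\langle\h,\phi(\x,t)\rangle$ and $U_R=\{z\in\C\mid\operatorname{dist}(z,[0,1])<R\}$. By compactness and Cauchy's estimates there are $R>0$ and $M\ge1$ such that every $F_\x$ extends holomorphically to $U_R$, with
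\begin{equation}\label{eq:cauchy}
|F_\x^{(j)}(z)|\le j!\,M^j,\qquad\forall z\in U_R,\ \forall j\in\N.
\end{equation}

The following is a version of Cartan's minimum modulus estimate (compare \cite[Lecture 11]{Lev}). We include the proof because we also need the number of intervals.

\begin{prop}\label{prop:sublevel}
There is $C=C(R)$ with the following property. Let $g$ be holomorphic on $U_R$ with $|g|\le1$, and suppose that $\max_{[0,1]}|g|\ge e^{-\Phi}$, where $\Phi\ge1$. Then for every $\Lambda>0$ the set $\{t\in[0,1]\mid|g(t)|\le e^{-\Lambda}\}$ is covered by at most $C\Phi$ intervals of total length at most $Ce^{-\Lambda/(C\Phi)}$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $R$. Let $\chi$ be a conformal map of $U_R$ onto the unit disc. Choose $q<q_1<1$ with $|\chi|\le q$ on $[0,1]$. Let $z_1,\dots,z_N$ be the zeros of $G=g\circ\chi^{-1}$ in $|z|\le q_1$, with multiplicity, and write
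\[
G(z)=H(z)\prod_{i=1}^N\frac{z-z_i}{1-\bar z_iz}.
\]
Then $|H|\le1$ by the maximum principle. There is $z_0$ with $|z_0|\le q$ and $|G(z_0)|\ge e^{-\Phi}$. At $z_0$ each of the $N$ factors has modulus at most some constant less than $1$, so $N\ll\Phi$. Also $|H(z_0)|\ge e^{-\Phi}$. Harnack's inequality for the non-negative harmonic function $-\log|H|$ on $|z|<q_1$ gives $|H|\ge e^{-C_1\Phi}$ on $|z|\le q$.

Let $t_i\in[0,1]$ minimize $|\chi(t)-z_i|$. As $\chi$ is bi-Lipschitz on $[0,1]$, we have $2|\chi(t)-z_i|\ge|\chi(t)-\chi(t_i)|\gg|t-t_i|$. Hence
\[
|g(t)|\ge e^{-C_2\Phi}|p(t)|\quad\text{on }[0,1],\qquad p(t)=\prod_{i=1}^N(t-t_i).
\]
If $\Lambda\le2C_2\Phi$, the single interval $[0,1]$ will do. Otherwise our set lies in $\{t\in\R\mid|p(t)|\le e^{-\Lambda/2}\}$. This is empty if $N=0$. If $N\geq 1$ it is a union of at most $N$ intervals, of total length at most $4e^{-\Lambda/(2N)}$. Here we used P\'olya's theorem \cite{Pol}: for $p$ monic of degree $N$, the set $\{t\in\R\mid|p(t)|\le\delta^N\}$ has measure at most $4\delta$.
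\end{proof}

\section{Proof of Theorem \ref{thm:every}}\label{sec:every}

Put $S_n(\x,\rho)=\frac1n\sum_{k=1}^ne(\rho F_\x(k/n))$. This section is devoted to the following statement.

\begin{prop}\label{prop:every}
Assume \eqref{eq:psi}. Let $n\to\infty$ along a set on which $\lambda_n\to\infty$ and \eqref{eq:range} holds. Then $S_n(\x,\rho_n)\to0$ uniformly in $\x$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:every} yields Theorem \ref{thm:every}]
If the theorem fails, then for some $\h$ the sums $|S_n(\x_n,\rho_n)|$ are bounded below along a subsequence. We may assume that along it $\lambda_n$ either tends to infinity or is bounded. The first case contradicts Proposition \ref{prop:every}. In the second case, redefine $\rho_n=n$ off the subsequence. A $\psi$-RND family has order $\infty$, so this contradicts Theorem \ref{thm:ber}.
\end{proof}

Let $J_{s,K}(P)$ be the number of solutions in $[P]^{2s}$ of the system $\sum_{i=1}^s(b_i^j-b_{s+i}^j)=0$, $1\le j\le K$. We use the following explicit form of Vinogradov's mean value theorem.

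\begin{thm}[{\cite[Theorem 3]{For}}]\label{thm:ford}
For each integer $K\ge200$ there is a positive integer $s\le4K^2$ such that for all $P\ge1$,
\[
J_{s,K}(P)\le K^{3K^3}P^{2s-K(K+1)/2+K^2/1000}.
\]
\end{thm}

The next lemma is the standard bilinear step of the method, see \cite[Section 8.5]{IK}.

\begin{lem}\label{lem:bilinear}
Let $K$ and $s$ be as in Theorem \ref{thm:ford}, let $P\in\N$ and let $\alpha_1,\dots,\alpha_K\in\R$. Put $Q_j=sP^j$ and
\[
W=\frac1{P^2}\sum_{a,b\in[P]}e\Bigl(\sum_{j=1}^K\alpha_j(ab)^j\Bigr),\qquad V_j=\frac1{P^{2j}}\sum_{|v|\le Q_j}\min\Bigl(3Q_j,\frac1{2\|\alpha_jv\|_\T}\Bigr).
\]
Then $|W|^{4s^2}\le K^{6K^3}P^{K^2/500}\prod_{j=1}^KV_j$.
\end{lem}

\begin{proof}
For $\nu\in\Z^K$ let $N(\nu)$ count the solutions in $[P]^{2s}$ of $\sum_i(b_i^j-b_{s+i}^j)=\nu_j$, $1\le j\le K$. This function is supported in the box $\mathcal B=\{|\nu_j|\le Q_j\ \forall j\}$, has sum $P^{2s}$, and is at most $J=J_{s,K}(P)$. Put $T(\nu)=\sum_{a\in[P]}e(\sum_j\alpha_j\nu_ja^j)$. Two applications of H\"older's inequality give
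\[
|P^2W|^{2s}\le P^{2s-1}\sum_\nu N(\nu)|T(\nu)|,\qquad|P^2W|^{4s^2}\le P^{8s^2-4s}J\sum_{\nu\in\mathcal B}|T(\nu)|^{2s}.
\]
Expanding $|T(\nu)|^{2s}$ and summing the geometric series in each $\nu_j$, we bound the last sum by $J\prod_jP^{2j}V_j$. Now apply Theorem \ref{thm:ford}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:every}]
Write $F=F_\x$, $\rho=\rho_n$ and $\lambda=\lambda_n$. Put $P=\lfloor n^{1/3}\rfloor$ and $K=\lceil4\lambda\rceil$, and let $s$ be given by Theorem \ref{thm:ford}. Note that $M^K$, $2^K$, $s$ and $\log Q_j$ are all $n^{o(\lambda)}$.

Shifting $k$ by $ab$ and averaging, we get
\[
S_n(\x,\rho)=\frac1n\sum_{k\le n-P^2}\frac1{P^2}\sum_{a,b\in[P]}e\Bigl(\rho F\Bigl(\frac{k+ab}n\Bigr)\Bigr)+O(n^{-1/3}).
\]
We replace $F$ by its Taylor polynomial of degree $K$ at $k/n$. By \eqref{eq:cauchy} the error in the phase is at most $\rho(MP^2/n)^{K+1}\le n^{-\lambda/3+o(\lambda)}$. Therefore
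\begin{equation}\label{eq:shift}
|S_n(\x,\rho)|\le\frac1n\sum_{k\le n}|W_k|+o(1),
\end{equation}
where $W_k$ is the sum of Lemma \ref{lem:bilinear} with $\alpha_j=\rho F^{(j)}(k/n)/(j!\,n^j)$.

Let $\mathcal J=\Z\cap[2\lambda,5\lambda/2]$. Call $j\in\mathcal J$ \emph{good at} $k$ if $|F^{(j)}(k/n)|\ge j!\,n^{-\lambda/24}$. We apply Proposition \ref{prop:sublevel} to $g=F^{(j)}/(j!M^j)$ with $\Lambda=\frac\lambda{24}\log n$. By \eqref{eq:psi} and \eqref{eq:range} we may take
\[
\Phi\ll\lambda\bigl(\psi(3\lambda)+\log\lambda\bigr)=o(\Lambda).
\]
So the number of $k\in[n]$ at which $j$ is not good is $\ll ne^{-\Lambda/(C\Phi)}+\Phi=o(n)$, uniformly in $j$ and $\x$. By Markov's inequality, for all but $o(n)$ values of $k$ at least half of the elements of $\mathcal J$, and hence at least $\lambda/5$ of them, are good at $k$. Fix such a $k$.

If $j$ is good at $k$, then
\[
|\alpha_j|Q_j\le n^{\lambda-2j/3+o(\lambda)}\le\tfrac12,\qquad|\alpha_j|P^{2j}\ge n^{\lambda-\lambda/24-j/3-o(\lambda)}\ge n^{\lambda/8-o(\lambda)}.
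\]
The first inequality gives $\|\alpha_jv\|_\T=|\alpha_jv|$ for $|v|\le Q_j$. So for large $n$,
\[
V_j\le\frac{3Q_j}{P^{2j}}+\frac{1+\log Q_j}{|\alpha_j|P^{2j}}\le n^{-\lambda/9}.
\]
For the other $j\le K$ we use the trivial bound $V_j\le9s^2$. Since $\lambda\log\lambda=o(\log n)$, we have $K^{6K^3}(9s^2)^K=n^{o(\lambda^2)}$. Also $P^{K^2/500}\le n^{\lambda^2/90}$ for large $n$. Lemma \ref{lem:bilinear} now yields
\[
|W_k|^{4s^2}\le n^{\lambda^2/90-\lambda^2/45+o(\lambda^2)}\le n^{-\lambda^2/100}.
\]
As $s\ll\lambda^2$, we get $|W_k|\le\exp(-c\log n/\lambda^2)$ with an absolute $c>0$. This tends to zero by \eqref{eq:range}, and \eqref{eq:shift} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

In this section $\phi$ is only assumed to be RND, and
\[
S_n(\x,\rho,\xi)=\frac1n\sum_{k=1}^ne\bigl(\rho F_\x(\tau_\xi(k/n))\bigr).
\]
The theorem follows from a large deviation estimate.

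\begin{prop}\label{prop:deviation}
For every $A\ge1$ there are $c\in(0,1)$ and $C>0$ such that for all $n\in\N$, $\rho\ge2$ and $\x\in[0,1]^m$,
\[
\mathbb P\Bigl(|S_n(\x,\rho,\xi)|>C\Bigl(\Bigl(\frac{\log\rho}n\Bigr)^c+\rho^{-c}\Bigr)\Bigr)\le\rho^{-A}.
\]
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:deviation} yields Theorem \ref{thm:generic}]
Take $A=2m+5$. For an integer $N\ge2$ consider the triples $(n,\rho,\x)$ with
\[
n\le(N+1)^2,\qquad\rho\in[N,N+1]\cap N^{-1}\Z,\qquad\x\in[0,1]^m\cap N^{-2}\Z^m.
\]
There are $O(N^{2m+3})$ of them. By the Borel--Cantelli lemma, for almost every $\xi$ the bound \eqref{eq:generic} holds for all these triples once $N$ is large. Moving an arbitrary $\rho\in[N,N+1]$ and $\x\in[0,1]^m$ to the nearest points of these nets changes the phases by $O(1/N)$. So \eqref{eq:generic} holds for all large $\rho$, all $\x$ and all $n\le\rho^2$.

Now let $n>\rho^2$ and $n_0=\lfloor\rho^2\rfloor$. The sums $S_n$ and $S_{n_0}$ are Riemann sums of the same function, whose Lipschitz constant is $O(\rho)$. They therefore differ by $O(1/\rho)$, and $S_n\ll\rho^{-c}$. For bounded $\rho$ the bound \eqref{eq:generic} is trivial. Finally, there are countably many $\h$, so Weyl's criterion gives the first assertion of the theorem.
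\end{proof}

\subsection{Proof of Proposition \ref{prop:deviation}}

Write $F=F_\x$. By compactness $\max_{[0,1]}|F_\x'|$ is bounded below uniformly in $\x$. Applying Proposition \ref{prop:sublevel} to $F'/M$, we find $c_1\in(0,1/24]$ such that
\begin{equation}\label{eq:crit}
\{t\in[0,1]\mid|F'(t)|\le\rho^{-1/24}\}\ \text{ is covered by $O(1)$ intervals of length }O(\rho^{-c_1}).
\end{equation}
Choose $0<c\le c_1$ so small that $\frac1{200c}-5\ge200A$, and put
\[
\eps=\Bigl(\frac{\log\rho}n\Bigr)^c+\rho^{-c}.
\]
Since $|S_n|\le1$, by enlarging $C$ we may assume that $\eps$ is smaller than any given constant. In particular $\rho$ is large. Define
\[
u=\Bigl\lfloor\frac{\log\rho}{100\log(1/\eps)}\Bigr\rfloor,\qquad B=\lceil u/\eps\rceil,\qquad\theta=\frac1{2B},\qquad\eta=\rho^{-1/100}.
\]
We have $\log(1/\eps)\le c\log\rho$ and $\log\rho\le n\eps^{1/c}$. It follows that
\begin{equation}\label{eq:params}
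2\le u\le\log\rho,\qquad\rho^{-1/100}\le\eps^u\le\rho^{-1/200},\qquad\frac\eps4\le u\theta\le\frac\eps2,\qquad\theta n\ge1.
\end{equation}

\subsubsection*{Linearization}
Let $\Delta=\rho^{-2/3}$. For $j\le2u$ we have $\sigma r^j\ge\Delta$, because $u/\log\rho$ is small and $\rho$ is large. So $[-\sigma r^j,\sigma r^j]$ can be divided into equal intervals of some length $\Delta_j\in[\Delta,2\Delta]$. We condition on which of these intervals contains $\sigma r^j\xi_j$, for each $j\le2u$, and on the values of $\xi_j$ for $j>2u$. It suffices to bound the conditional probability. After conditioning,
\[
\tau_\xi=\tau+g_\y,\qquad g_\y(t)=\sum_{j=1}^{2u}\Delta_jy_j\sin(2\pi jt),
\]
where $\tau=\tau_{\xi^0}$ for a fixed $\xi^0\in\Omega$, and $\y$ is uniform in $[-\frac12,\frac12]^{2u}$. As $|g_\y|\le2u\Delta$, Taylor's formula gives
\begin{equation}\label{eq:linear}
\rho F(\tau_\xi(t))=\rho F(\tau(t))+\rho F'(\tau(t))g_\y(t)+O(u^2\rho^{-1/3}),
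\end{equation}
and the error is $O(\eps)$.

Put $w(t)=F'(\tau(t))\sin(2\pi t)$, and let $\mathcal G$ be the set of points $t=k/n$, $k\in[n]$, with $|w(t)|\ge\rho^{-1/12}$. By \eqref{eq:crit} and $\tau'\ge1/2$, all but $O(n\rho^{-c_1}+1)=O(\eps n)$ of the points $k/n$ lie in $\mathcal G$.

Divide $(0,1]$ into the $2B$ intervals $(l\theta,(l+1)\theta]$. Sort them into four \emph{classes}, according to the parity of $l$ and to whether they lie in $[0,\frac12]$ or in $[\frac12,1]$. For such an interval $I$ and any $\y\in\R^{2u}$ define
\[
Y_I(\y)=\sum_{t\in\mathcal G\cap I}e\bigl(\rho F(\tau(t))+\rho F'(\tau(t))g_\y(t)\bigr).
\]
Each $Y_I$ has at most $2\theta n$ terms, and by \eqref{eq:linear},
\begin{equation}\label{eq:blocks}
S_n(\x,\rho,\xi)=\frac1n\sum_IY_I(\y)+O(\eps).
\end{equation}

\begin{lem}\label{lem:moment}
If $I_1,\dots,I_u$ are distinct intervals of the same class, then
\[
\int_{[-1/2,1/2]^{2u}}\prod_{i=1}^u|Y_{I_i}(\y)|^2\,d\y\le\bigl(C_0\,\theta n(\eta n+1)\bigr)^u,
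\]
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
The function $(\sin(\pi y)/\pi y)^2$ is at least $4/\pi^2$ on $[-\frac12,\frac12]$, and its Fourier transform is $\max(0,1-|\beta|)$. Insert this weight in each variable, extend the integral to $\R^{2u}$ and expand the product. We find that the integral is at most $(\pi^2/4)^{2u}$ times the number of tuples $t_i,t_i'\in\mathcal G\cap I_i$, $i\in[u]$, which satisfy
\begin{equation}\label{eq:system}
\Bigl|\sum_{i=1}^u\bigl(F'(\tau(t_i))\sin(2\pi jt_i)-F'(\tau(t_i'))\sin(2\pi jt_i')\bigr)\Bigr|\le\rho^{-1/3},\qquad\forall j\in[2u].
\end{equation}
We claim that \eqref{eq:system} forces $|t_i-t_i'|\le\eta$ for every $i$. This bounds the number of tuples by $(2\theta n(2\eta n+1))^u$ and proves the lemma.

Let $p$ be a real polynomial of degree less than $2u$, and let $\|p\|$ be its supremum norm on $[-1,1]$. Then $p(\cos2\pi t)\sin(2\pi t)=\sum_{j=1}^{2u}p_j\sin(2\pi jt)$, and the Fourier coefficients satisfy $|p_j|\le2\|p\|$. So \eqref{eq:system} implies
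\begin{equation}\label{eq:functional}
\Bigl|\sum_{i=1}^u\bigl(w(t_i)p(\cos2\pi t_i)-w(t_i')p(\cos2\pi t_i')\bigr)\Bigr|\le4u\rho^{-1/3}\|p\|.
\end{equation}
Suppose that the claim fails. After relabeling, $|t_1-t_1'|>\eta$. Take
\[
p(X)=\prod_t\frac{X-\cos2\pi t}{\cos2\pi t_1-\cos2\pi t},
\]
where $t$ runs over the $2u-1$ points $t_1',t_2,t_2',\dots,t_u,t_u'$, with multiplicity. The left side of \eqref{eq:functional} is then $|w(t_1)|\ge\rho^{-1/12}$.

Since $t$ and $t_1$ lie in the same half of $[0,1]$, both $t_1+t$ and $t_1-t$ are at distance at least $|t_1-t|$ from $\Z$. Hence
\[
|\cos2\pi t_1-\cos2\pi t|=2|\sin\pi(t_1+t)\,\sin\pi(t_1-t)|\ge8|t_1-t|^2,
\]
and $\|p\|\le\prod_t|t_1-t|^{-2}$. By the parity condition, the $l$-th nearest to $I_1$ of the intervals $I_2,\dots,I_u$ is at distance at least $l\theta/2$ from it. Using $(u-1)!\ge(u/e)^{u-1}$ and \eqref{eq:params}, we obtain
\[
\|p\|\le\eta^{-2}\prod_{l=1}^{u-1}\Bigl(\frac2{l\theta}\Bigr)^4\le\eta^{-2}\Bigl(\frac{2e}{u\theta}\Bigr)^{4(u-1)}\le\eta^{-2}\eps^{-8u}\le\rho^{1/10}.
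\]
Now \eqref{eq:functional} gives $\rho^{-1/12}\le4\rho^{-7/30}\log\rho$, which is false for large $\rho$.
\end{proof}

\subsubsection*{Conclusion of the proof}
Call $I$ \emph{large} if $|Y_I(\y)|\ge\eps\theta n$. If fewer than $4u$ intervals are large, then \eqref{eq:blocks} and \eqref{eq:params} give
\[
|S_n(\x,\rho,\xi)|\le\eps+8u\theta+O(\eps)\ll\eps.
\]
Otherwise some class contains $u$ large intervals, and it remains to bound the probability of this event. Note that
\[
\frac{\eta+1/n}\theta\le\frac4\eps\Bigl(\frac{\log\rho}{\rho^{1/100}}+\frac{\log\rho}n\Bigr)\ll\eps^{\frac1{200c}-1}.
\]
By Lemma \ref{lem:moment} and Markov's inequality, $u$ given intervals of one class are all large with probability at most
\[
\Bigl(\frac{C_0(\eta+1/n)}{\eps^2\theta}\Bigr)^u\le\bigl(C_1\eps^{\frac1{200c}-3}\bigr)^u,
\]
with $C_1$ absolute. There are at most $4\binom Bu\le4(2e/\eps)^u$ choices of these intervals. Since $\eps$ is small, the total probability is at most
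\[
\eps^{(\frac1{200c}-5)u}\le\eps^{200Au}\le\rho^{-A},
\]
by the choice of $c$ and \eqref{eq:params}. This proves Proposition \ref{prop:deviation}. \qed

\section{Counter examples}\label{sec:counter}

The first construction adjusts Taylor coefficients in stages, in the spirit of the examples for entire functions in \cite{Bak}.

\begin{proof}[Proof of Theorem \ref{thm:failure}]
There are $\eps>0$ and an infinite set $\mathcal N$ on which $\psi(\lambda_n/2)\ge\eps\log n$. Then $\psi$ is unbounded and $\lambda_n\to\infty$ along $\mathcal N$. Put $b_j=\exp(-6j\psi(j)/\eps)$, so that $f_0(z)=\sum_{j\ge0}b_jz^j$ is entire. For $n\in\mathcal N$ with $n\geq2$,
\begin{equation}\label{eq:tail}
\sum_{j>\lambda_n/2}b_j\le\sum_{j>\lambda_n/2}n^{-6j}\le2\rho_n^{-3}.
\end{equation}
Choose $n_i\in\mathcal N$ such that $n_i\ge4i^2$, the integers $J_i=\lfloor\lambda_{n_i}/2\rfloor$ are positive and increasing, and the numbers $R_i=\rho_{n_i}$ satisfy $R_1\ge2$ and $R_{i+1}\ge R_i^8$.

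We obtain $f_i$ from $f_{i-1}$ by rounding the $j$-th Taylor coefficient \emph{up} to a multiple of $n_i^j/R_i$, for each $0\le j\le J_i$. Each coefficient grows by at most $R_i^{-1/2}$. So for $|z|\le i$,
\[
|f_i(z)-f_{i-1}(z)|\le R_i^{-1/2}(2i)^{J_i}\le R_i^{-1/2}n_i^{J_i/2}\le R_i^{-1/4}.
\]
Thus $f_i$ converges to an entire function $f$, and $|f-f_i|\le2R_i^{-2}$ on $[0,1]$. The coefficients of $f_i$ beyond $J_i$ are still the $b_j$. By \eqref{eq:tail} and the rounding,
\[
\|R_if(k/n_i)\|_\T\le4/R_i,\qquad\forall k\in[n_i].
\]
So equidistribution fails for any curve whose first coordinate is $f$.

Take the curve $\phi(t)=(f(t),\frac1{t+2},\dots,\frac1{t+d})$. We check \eqref{eq:psi}. If only the first coordinate of $\h$ is non-zero, it follows from $f^{(j)}(0)\ge b_j$. Otherwise let $i\ge2$ be least with $h_i\ne0$. Since $f$ is entire, the $j$-th Taylor coefficient of $\langle\h,\phi\rangle$ at $0$ is $(-1)^jh_i\,i^{-j-1}(1+o(1))$. This gives \eqref{eq:psi} for large $j$. It also shows that $\langle\h,\phi\rangle$ is not a polynomial, so the remaining $j$ are covered by enlarging $C$.
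\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
In (1) we have $\lambda_n^2\le\psi(\lambda_n)$ and $\psi(3\lambda_n)\ll\psi(\lambda_n)\ll\psi(\lambda_n/2)$, so Theorems \ref{thm:every} and \ref{thm:failure} give the two directions. In (2), sufficiency is Theorem \ref{thm:ber}. If $\lambda_{n_i}$ increases to $\infty$, choose $\psi$ with $\psi(\lambda_{n_i}/2)\ge\log n_i$ for all $i$, and apply Theorem \ref{thm:failure}.
\end{proof}

As in \cite{Ber}, the last proof rests on Dirichlet's theorem. We apply it to one coordinate of a small proportion of the points.

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
Choose an integer $Q\ge5$ with $4Q^{-1}\log Q<\eps$, and put $\ell=\lceil4n/Q\rceil\le n$. Let $\phi_1$ be the first coordinate of $\phi$. By Dirichlet's simultaneous approximation theorem there is $q_n\in[Q^\ell]$ with
\[
\|q_nn\,\phi_1(\x_n,k/n)\|_\T\le1/Q,\qquad\forall k\in[\ell].
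\]
Put $\rho_n=q_nn$, so that $n\le\rho_n\le e^{\eps n}$ for large $n$. The closed set $\{\mathbf z\in\T^d\mid\|z_1\|_\T\le1/Q\}$ has Haar measure $2/Q$, while every $\mu_n$ gives it mass at least $4/Q$. So no subsequence of $\mu_n$ equidistributes.
\end{proof}

\begin{thebibliography}{KSS}

\bibitem[Bak]{Bak} R. C. Baker, \emph{Entire functions and uniform distribution modulo $1$}, Proc. London Math. Soc. (3) 49 (1984), 87--110.

\bibitem[Ber]{Ber} M. Bersudsky, \emph{On the image in the torus of sparse points on dilating analytic curves}, arXiv:2003.04112.

\bibitem[BF]{BF} M. Bj\"orklund and A. Fish, \emph{Equidistribution of dilations of polynomial curves in nilmanifolds}, arXiv:0809.4519.

\bibitem[BG]{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem[DZZ]{DZZ} Z. Dong, S. Zhao and G.-L. Zhou, \emph{Smooth approximations to character sums and zeta sums}, arXiv:2611.11389.

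\bibitem[For]{For} K. Ford, \emph{Vinogradov's integral and bounds for the Riemann zeta function}, Proc. London Math. Soc. (3) 85 (2002), 565--633; arXiv:1910.08209.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Kar]{Kar} A. A. Karatsuba, \emph{Estimates for trigonometric sums by Vinogradov's method, and some applications}, Proc. Steklov Inst. Math. 112 (1971).

\bibitem[KSS]{KSS} B. Kra, N. Shah and W. Sun, \emph{Equidistribution of dilated curves on nilmanifolds}, arXiv:1712.02907.

\bibitem[Lev]{Lev} B. Ya. Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., 1996.

\bibitem[OAI]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem[Pol]{Pol} G. P\'olya, \emph{Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete}, Sitzungsber. Preuss. Akad. Wiss. (1928), 228--232.

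\bibitem[Ran]{Ran} B. Randol, \emph{The behavior under projection of dilating sets in a covering space}, Trans. Amer. Math. Soc. 285 (1984), 855--859.

\bibitem[Rau]{Rau} G. Rauzy, \emph{Fonctions enti\`eres et r\'epartition modulo un. II}, Bull. Soc. Math. France 101 (1973), 185--192.

\bibitem[Ten]{Ten} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

\end{thebibliography}
\end{document}
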